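\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\bSi}{\mathbf{\Sigma}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\MB}{\mathcal{M}_{\mathrm{B}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
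\newcommand{\cir}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\lt}{lt}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title[A Torelli theorem for wild character varieties]
{A Torelli theorem for wild character varieties:\\
half-turns, multitwists and fission forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boalch, Dou\c{c}ot and Rembado showed that a type $A$ wild character variety
depends only on the topological skeleton of the wild Riemann surface, that is,
on its genus and fission forest. We prove the converse whenever the punctured
surface is hyperbolic, for any rank, any number of poles and arbitrary twisted
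irregular classes. In fact one very general symplectic leaf, as an algebraic
symplectic variety, already determines the skeleton. The two main steps are:
1) a proof that the Donaldson--Thomas transformation of a cluster variety is
intrinsic to the variety, and even to a very general leaf, so that it does not
depend on the choice of cluster structure, and 2) a proof that for wild
character varieties a power of this transformation is a multitwist, from which
the forest can be read off.
\end{abstract}

\maketitle

\section{Introduction}

The character variety of a punctured Riemann surface forgets the complex
structure of the surface: it depends only on the genus, the number of punctures
and the rank. For connections with irregular singularities the surface is
replaced by a \emph{wild Riemann surface} $\bSi=(\Sigma,\ba,\Theta)$. This
consists of a compact Riemann surface of genus $g$, a set $\ba$ of $m$ points,
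and a rank $n$ irregular class $\Theta_a=\sum n_i\cir{q_i}$ at each $a\in\ba$,
where the Stokes circles $\cir{q_i}$ are the Galois orbits of the exponential
factors. The monodromy and Stokes data of such connections form an affine
Poisson variety \cite{gbs,BY}, so there is an arrow
\begin{equation}\label{eq: arrow}
\bSi\quad\longmapsto\quad\MB(\bSi).
\end{equation}
The symplectic leaves of these \emph{wild character varieties} are the Betti
forms of the nonabelian Hodge spaces \cite{BB}. Their classification is a basic
problem of the subject, parallel to the classification of isomonodromy systems
and of Hitchin systems (\cite{BY} \S1, \cite{lax}, \cite{BDR} \S5).

Boalch, Dou\c{c}ot and Rembado \cite{BDR} attached a fission tree to each
irregular class. They proved that two wild Riemann surfaces are admissible
deformations of each other exactly when they have the same \emph{topological
skeleton} $(g,\mathbf F)$, where $\mathbf F$ is the forest of these trees, and
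deduced that \eqref{eq: arrow} factors through the skeleton (\cite{BDR}
Thm.~1.1, Cor.~1.2). This bounds the set of wild character varieties from
above. In genus zero the Fourier--Laplace transform gives further isomorphisms
(see \cite{Dou,DH} for recent work). The opposite problem is to show that two
wild character varieties are \emph{not} isomorphic. The usual route to Torelli
theorems is of no help here, since neither the curve nor the Hitchin fibration
is visible in the Betti algebraic structure.

Call a point $a\in\ba$ \emph{wild} if $\Theta_a$ has at least one level, and
\emph{tame} otherwise (so that $\Theta_a=n\cir q$ with $q$ unramified). We will
say that $\bSi$ is \emph{hyperbolic} if it has at least one wild point and
\[
\kappa:=2g-2+m>0 .
\]
The eigenvalues of the formal monodromies satisfy one relation: their product
is a prescribed sign. A \emph{very general Betti space} of $\bSi$ is a
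connected component of the subvariety of $\MB(\bSi)$ obtained by fixing these
eigenvalues at values which satisfy no other algebraic relation over $\Q$. It
is a smooth affine symplectic variety, and a leaf of $\MB(\bSi)$.

We will answer two questions.

\medskip
\noindent{\bf Qn.1)}\ How much of the topological skeleton does a Betti space
remember?

\begin{thm}\label{thm: main}
Let $\bSi,\bSi'$ be hyperbolic wild Riemann surfaces, of any ranks. If a very
general Betti space of $\bSi$ is isomorphic, as an algebraic symplectic
variety, to a very general Betti space of $\bSi'$, then $\bSi$ and $\bSi'$ have
the same topological skeleton.
\end{thm}

There is no condition on the slopes, the ramification or the multiplicities.
Thus in the hyperbolic range the bound of \cite{BDR} is a classification:

\begin{cor}\label{cor: poisson}
Two hyperbolic wild Riemann surfaces have isomorphic Poisson wild character
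varieties if and only if they have the same genus and fission forest, i.e.\ if
and only if they are admissible deformations of each other.
\end{cor}
\begin{proof}
The very general Betti spaces fill the complement of a countable union of
proper subvarieties. So a Poisson isomorphism maps some very general Betti
space onto another, and Thm.~\ref{thm: main} applies. The rest is \cite{BDR}
Thm.~1.1 and Cor.~1.2.
\end{proof}

For example, if $g\ge1$ and there is one pole, with a single ramified circle
$\Theta=\cir q$, then $\MB(\bSi)$ is itself a smooth symplectic variety, and
its complete invariants are $g$ and the set of levels of $q$. Some hypothesis
like hyperbolicity is needed: on the sphere with one pole the classes
$\cir{x^{5/2}}$ and $\cir{x^{5/3}}$ are related by the Fourier--Laplace
transform, and both give the Painlev\'e~I surface.

\medskip
\noindent{\bf Qn.2)}\ Can any part of the wild mapping class group be
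recognised from the variety alone?

\medskip
The loop $\theta\mapsto e^{i\theta}\Theta$ of irregular classes is admissible,
so it defines an automorphism $\delta$ of $\MB(\bSi)$. We will see that a power
of $\delta$ can be recognised, and this is the key to Thm.~\ref{thm: main}. The
reason is that half of the loop, followed by duality, is a Donaldson--Thomas
(DT) transformation, and there is the following general result.

\begin{thm}\label{thm: DT}
Consider two cluster Poisson varieties having cluster DT transformations, and
whose exchange matrices are skew-symmetric and connected, with primitive rows.
Then any isomorphism in codimension one between them, or between very general
symplectic leaves of them, intertwines the DT transformations up to inversion.
\end{thm}

The precise statements are Thms.~\ref{thm: unique} and \ref{thm: fibres}.
Goncharov and Shen \cite{GS} proved that DT commutes with cluster
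transformations. The point here is that the isomorphism is not assumed to
respect the cluster structures.

A power of $\delta$ is a product of Dehn twists, along the circles which
separate the levels of the Stokes data. Its eigenvalues and the Poisson bracket
produce a direct sum of rescaled root lattices, one for each circle. The
critical values of the eigenvalues then show how the circles fit together into
a forest. A by-product is that no symmetry of a Betti space can mix the levels:

\begin{cor}\label{cor: aut}
Let $\cM$ be a very general Betti space of a hyperbolic wild Riemann surface.
The group of all algebraic symplectic automorphisms of $\cM$ has a finite index
subgroup which fixes a nonconstant regular function. In particular it has no
Zariski dense orbit.
\end{cor}

The closest earlier rigidity theorem that we know is that of March\'e and Simon
\cite{MS}, who found the automorphisms of the $\SL_2$ character varieties of
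closed surfaces using valuations at infinity. We rely on the cluster charts on
spaces of Stokes data \cite{FG,STWZ,GK}, and on Shen and Weng's description of
DT for polygons \cite{SW}. For surfaces with generic flags on the boundary, DT
was identified with a rotation in \cite{GS}. The pairing $\lambda$ in
\S\ref{ssn: unique} is a Poisson version of Cao's tropical invariant
\cite{Cao}. Its symmetry is suggested by the duality for the
$\Lambda$-invariant \cite{KKOP} and by theta reciprocity \cite{CMMM}, although
we use neither. The overall plan is modelled on the way Bondal and Orlov use
the Serre functor \cite{BO}.

\subsection{Layout of the paper}
Section~\ref{sn: setting} recalls the decomposition of Stokes data by levels
and computes $\delta$ in terms of it. Section~\ref{sn: half} is independent of
the rest and proves Thm.~\ref{thm: DT}. Section~\ref{sn: cluster} shows that it
applies to Betti spaces. Section~\ref{sn: recon} reconstructs the skeleton, and
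the last section lists what remains open.

\section{General setting}\label{sn: setting}

\subsection{Stokes local systems}
In this subsection $\bSi$ is any wild Riemann surface with $m\ge1$. We use the
filtered description of Stokes local systems \cite{tops}. Thus there is a local
system $V$ on $\Sigma^\circ=\Sigma\setminus\ba$, filtered in each direction at
each $a\in\ba$ by the growth of the exponential factors, and the filtrations
are locally split by gradings. The graded pieces form local systems on the
Stokes circles, and their monodromies are the formal monodromies. Let $\fM$ be
the moduli stack, so that $\MB$ is its coarse space.

For classes $\Theta',\Theta''$ of ranks $n',n''$ on $(\Sigma,\ba)$ put
\[
\varepsilon(\Theta',\Theta'')=\kappa n'n''+\sum_{a\in\ba}\sum_{q',q''}\slope(q'-q''),
\]
where $q',q''$ run over all branches of the exponential factors at $a$, with
multiplicity. The following facts are standard.

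\smallskip
(S1) $\fM$ is the quotient of a smooth twisted quasi-Hamiltonian space, whose
moment map is the formal monodromy (\cite{BY} Thm.~1). The eigenvalues of the
formal monodromies satisfy the \emph{determinant relation}, that their product
is a given sign. The image of the derivative of a moment map is the annihilator
of the stabiliser (\cite{AMM} \S4). So, at a point where each formal monodromy
has distinct eigenvalues, the map to the space of solutions of the determinant
relation is a submersion if and only if all endomorphisms of $V$ are scalars.
At such a point the endomorphisms are diagonalisable, so this says that $V$ is
not a direct sum.

\smallskip
(S2) By the index formula for connections on an affine curve,
$\dim\Ext^1-\dim\Hom=\varepsilon$, and there are no higher $\Ext$ groups. Thus
$\dim\fM=\varepsilon(\Theta,\Theta)$. If $\Theta=\Theta'+\Theta''$ then the
objects with a subobject of class $\Theta'$ have codimension at least
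$\varepsilon(\Theta',\Theta'')$, and the direct sums of two non-isomorphic
irreducible objects of these classes have codimension
$2\varepsilon(\Theta',\Theta'')$.

\smallskip
A subobject satisfies its own determinant relation, so all the points of a very
general Betti space $\cM$ are irreducible. Write
$\varepsilon(\Theta,\Theta)=\kappa n^2+\sum\ell_a$, and let $w$ be the total
number of eigenvalues of the formal monodromies. Then
\begin{equation}\label{eq: dim}
\dim\cM=\kappa n^2+\sum\ell_a+2-w .
\end{equation}

\subsection{The level decomposition}\label{ssn: levels}
We will use an abbreviated form of the fission forest. Each of its
\emph{nodes} $e$ carries a circle $\gamma_e$, and an irregular class $\Theta_e$
of some rank $k_e$ on $\gamma_e$. The \emph{roots} of the forest are the marked
points, with their circles of directions and their classes $\Theta_a$.

If $\Theta_e$ has no level then $e$ is a \emph{leaf}. Otherwise $e$ is
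\emph{inner}. In that case let $h_e$ be the largest level of $\Theta_e$,
measured in a coordinate $x$ whose argument parameterises $\gamma_e$, and let
$r$ be the denominator of $h_e$. After subtracting their mean, the exponential
factors have the form $ux^{h_e}+\cdots$, with $u\in\C$. There is one
\emph{child} $c$ of $e$ for each Stokes circle $\gamma_c=\cir{ux^{h_e}}$ that
occurs. It covers $\gamma_e$ with degree $r_c$, where $r_c=r$ if $u\neq0$ and
$r_c=1$ if $u=0$. The lower terms define $\Theta_c$, in the coordinate
$x^{1/r_c}$. Thus
\begin{equation}\label{eq: ranks}
k_e=\sum_c r_ck_c,\qquad k_c<k_e,\qquad h_c<r_ch_e\ \text{ if $c$ is inner}.
\end{equation}
Inner nodes have rank at least $2$. The leaves are the Stokes circles of
$\Theta$, and their ranks are the multiplicities.

\begin{lem}\label{lem: forest}
The forest of nodes, with the numbers $k_e,r_c,h_e$, determines the fission
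forest.
\end{lem}
\begin{proof}
Define the height of an inner node $e$ to be $h_e$ divided by the degree of
$\gamma_e$ over the circle of its root. The levels of a Stokes circle are the
heights of those ancestors from which the path to it continues to a child with
$r_c>1$. The fission exponent of two circles is the height of their nearest
common ancestor. These fission data determine the fission trees (\cite{BDR}
\S\S3.3--3.4).
\end{proof}

Let $V_e$ be a Stokes local system of class $\Theta_e$ on $\gamma_e$. Keeping
only the leading terms gives a one-level Stokes structure on $V_e$. Its graded
pieces are local systems $V_c$ on the circles $\gamma_c$, and they inherit
Stokes structures of classes $\Theta_c$. Conversely these data determine the
original structure. Thus a point of $\fM$ is glued from \emph{pieces}:

\smallskip
$\bullet$\ the \emph{outer piece}, a local system on $\Sigma^\circ$, and

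$\bullet$\ for each inner node $e$, a one-level Stokes local system, with
boundary circles $\gamma_e$ and the $\gamma_c$.
\smallskip

\noindent
There is one gluing isomorphism on $\gamma_e$ for each inner node $e$. The
piece at $e$ is a Stokes local system on a sphere with one tame and one wild
point, so (S1) and (S2) apply to it with $\kappa=0$. From now on $\bSi$ is
hyperbolic. Then $\varepsilon>0$ for every splitting of the class of a piece.
So a general piece of each type is irreducible, and its boundary eigenvalues
are general, subject to its determinant relation.

This decomposition is a quasi-Hamiltonian gluing (\cite{gbs} Prop.~7.12, and
the proof of \cite{BY} Thm.~1). Hence Goldman's description of the twist flows
applies (\cite{Gol}, \cite{AMM} \S4):

\smallskip
(S3) If $y$ is a simple eigenvalue of the monodromy on $\gamma_e$, with $e$
inner, then the Hamiltonian flow of $\log y$ multiplies the gluing isomorphism
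at $e$ by $\exp(t)$ on the eigenline of $y$. (There is an overall sign
convention, which is the same for all $e$.)

\subsection{Rotating the irregular classes}\label{ssn: rotation}
Let $\phi$ be the argument of $x$. Parallel transport along the admissible
deformation $e^{i\theta}\Theta$ keeps $V$ fixed, and extends its filtrations to
the $(\phi,\theta)$-plane so that they remain locally split. Two exponential
factors whose difference has slope $h$ change order along lines of the form
\begin{equation}\label{eq: lines}
\theta+h\phi\in\text{constant}+\pi\Z .
\end{equation}
Let $\delta$ be the transport from $\theta=0$ to $\theta=2\pi$. Define the
\emph{rate} of an inner node $c$ to be
\begin{equation}\label{eq: rates}
t_c=\frac1{h_c}\ \text{ if $c$ is a root},\qquad
t_c=\frac1{h_c}-\frac1{r_ch_e}\ \text{ if $c$ is a child of $e$}.
\end{equation}
The rates are positive, by \eqref{eq: ranks}.

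\begin{prop}\label{prop: twist}
For sufficiently divisible $\nu$, the automorphism $\tau=\delta^\nu$ preserves
all the pieces, and composes the gluing isomorphism at each inner node $c$ with
the $\nu t_c$-th power of the monodromy on $\gamma_c$ (all the circles being
oriented in the same sense).
\end{prop}
\begin{proof}
The level decomposition holds equally over the $(\phi,\theta)$-plane. For the
piece at $e$ all the lines \eqref{eq: lines} are parallel, and the filtration
is constant along each line with their direction. Transport in this direction
identifies the pieces at $\theta=0$ and $\theta=2\pi\nu$. It makes $\nu/h_e$
turns of $\gamma_e$, and so $\nu/(r_ch_e)$ turns of $\gamma_c$. The
identification of the outer pieces makes no turns. Thus on the two sides of an
inner circle $\gamma_c$ the identifications differ by $\nu t_c$ turns.
\end{proof}

\section{Half-turns of cluster varieties}\label{sn: half}

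\subsection{Seeds and their generic fibres}
The ground field $k_0$ will be $\Qb$ or $\C$. We only need cluster varieties up
to codimension two, so we describe them by their prime divisors, viewed as
valuations.

\begin{defn}
A ``seed'' $\bs$ consists of a torus $T$ with character lattice $N$, characters
$X_1,\dots,X_d$ forming part of a basis, and homomorphisms
$o_1,\dots,o_d\colon N\to\Z$, such that the matrix $b_{ij}=o_i(X_j)$ is
skew-symmetric, has a connected graph, and has primitive rows. It is
``reduced'' if the $X_i$ form a basis.
\end{defn}

Let $T_i$ be the mutated torus, with character lattice
\[
N_i=\{z(1+X_i)^{-o_i(z)} \mid z\in N\}\subset k_0(N),
\]
and let $E_i=\{X_i=-1\}\subset T_i$. Thus $o_i$ is the order along $E_i$. The
\emph{divisors} of $\bs$ are the prime divisors of $T$ together with
$E_1,\dots,E_d$. They include all the prime divisors of each $T_i$. For a
reduced seed they are the prime divisors of the usual cluster Poisson variety
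(\cite{GHK} \S3). Replacing every $X_i$ by its inverse does not change them.

We say that $\bs$ is a seed \emph{for} a variety if they have the same function
field and the same divisors. A seed for a variety lifts to a seed for any torus
torsor over it, with the same $X_i$. Indeed the torsor is trivial over $T$ and
over $T_i$, and its transition functions are monomials times powers of $1+X_i$.

Let $U\subset N$ be a saturated sublattice on which every $o_i$ vanishes, and
let $k$ be an extension field of $k_0(U)$. Base change from $k_0[U]$ to $k$
gives a \emph{generic fibre} of $\bs$, with some function field $K$. Its
divisors are defined as before. The $E_i$ remain prime, since $X_i$ is
primitive in $N/U$. Two generic fibres over $k$ are \emph{equivalent} if they
have the same function field over $k$ and the same divisors. This includes the
case $U=0$, $k=k_0$.

Each $x\in\Hom(N/U,\R)$ defines a \emph{monomial valuation} $v_x$ of $K$,
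trivial on $k$. Its value on a Laurent polynomial is the minimum of $x$ on the
monomials that occur. We call $x$ \emph{generic} if it is injective. Then each
$f\in K^*$ has a leading monomial $\lt_xf\in N/U$. A derivation $\eta$ of $K$
is \emph{regular} at a divisor if it preserves its valuation ring, and is
\emph{logarithmic} if $v_x(\eta f)\ge v_x(f)$ for all $x$ and $f$. We will
often use the fact that a Laurent polynomial with $v_x\ge0$ for all $x$ lies in
$k$.

Parts a) and c) of the next lemma are variants of results in \cite{GHK,GSV}.

\begin{lem}\label{lem: compare}
Suppose that $\bs,\bs'$ have equivalent generic fibres.

a) They have the same monomial valuations.

b) A logarithmic derivation which is regular at every divisor kills each $X_j$.

c) Let $\omega$ be a rational skew form on $N/U$ with $\omega(z,X_j)=o_j(z)$,
and define a $k$-linear Poisson bracket by $\{z,z'\}=\omega(z,z')zz'$. Then the
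bracket is given on $N'$ by a rational form too, again written $\omega$, and
there is $c\in\Q$ such that $\omega(z,X'_j)=c\,o'_j(z)$ for all $j$ and all
$z\in N'$.
\end{lem}
\begin{proof}
a) The invariant volume form $\Omega$ of $T$ is also that of each $T_i$, so it
has order zero along every divisor. The same holds for $\Omega'$, so
$\Omega'/\Omega$ is a multiple of a monomial of $T$. It is constant, as
otherwise $\Omega'$ would have a multiple pole on a toric compactification of
$T$. The divisorial valuations along which $\Omega$ has a pole are exactly the
toric ones (\cite{GHK} \S1). This proves a) for rational $x$, and the general
case follows by continuity.

b) For $z\in N$, the function $\eta\log z$ is a Laurent polynomial with all
$v_x\ge0$, so it lies in $k$. Choose $z$ with $o_j(z)\ne0$. The logarithmic
derivative of $z(1+X_j)^{-o_j(z)}$ is
\begin{equation}\label{eq: logder}
\eta\log z-o_j(z)\,\frac{X_j}{1+X_j}\,\eta\log X_j .
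\end{equation}
It is regular along $E_j$ only if $\eta X_j=0$.

c) By \eqref{eq: logder} the bracket is log-canonical on each $N_i$, so it is
regular at every divisor. Thus for $z,z'\in N'$ the function
$\{\log z,\log z'\}$ is a Laurent polynomial on $T'$. By a) all its monomial
valuations are $\ge0$, so it is constant. Taking leading terms shows that it
equals $\omega(\lt_xz,\lt_xz')$, for any generic $x$. If $o'_j(z)=0$ then
$\{\log z,\cdot\}$ is regular at $E'_j$, and so $\omega(z,X'_j)=0$ by
\eqref{eq: logder}. Hence $\omega(\cdot,X'_j)=c_jo'_j$ for some $c_j$.
Skew-symmetry gives $c_i=c_j$ whenever $b'_{ij}\neq0$.
\end{proof}

\subsection{Uniqueness of half-turns}\label{ssn: unique}

\begin{defn}
A ``half-turn'' of a reduced seed is an automorphism $R$ of $k_0(X)$ over $k_0$
which permutes the divisors, and satisfies $v_x(RX_j)=-x(X_j)$ for all $j$, for
some generic $x$ with every $x(X_j)>0$.
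\end{defn}

Then $v_x\circ R=v_{-x}$, and so $R^{-1}$ is a half-turn of the seed obtained
by inverting the $X_j$. A cluster DT transformation is a half-turn: its
$c$-matrix is $-\mathrm{Id}$, so it sends $X_j$ to $X_j^{-1}$ times a ratio of
$F$-polynomials, which have constant term $1$ (\cite{GS} \S3, \cite{SW}
Appendix).

\begin{thm}\label{thm: unique}
Suppose two reduced seeds $\bs,\bs'$ have the same function field and the same
divisors. If $R,R'$ are half-turns of them then $R'=R^{\pm1}$.
\end{thm}
\begin{proof}
\emph{Step 1: a symplectic torsor.} Pass to the product of the frame bundles of
the line bundles $\mathcal O(E_i)$. This adds to $N$ new basis elements
$A_1,\dots,A_d$ with $o_j(A_i)=\delta_{ij}$. Define $\omega$ by
$\omega(z,X_j)=o_j(z)$ and $\omega(A_i,A_j)=0$. It is nondegenerate. The seeds
$\bs'$, $R\bs$ and $R'\bs'$ all lift to this torsor. We keep the same notation
for the lifts, and apply Lem.~\ref{lem: compare} to them. The constant $c$ of
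$\bs'$ is not zero, as $\omega$ is nondegenerate. Inverting the $X'_j$ and $R'$
if necessary, we may assume that $c>0$. We will show that then $R'=R$.

\emph{Step 2: lifting the half-turns.} Let $N^+$ be the lattice of $R\bs$.
Extend the functional $x$ in the definition of $R$ to a generic functional on
$N$. Since $v_x$ is a generic monomial valuation for both seeds, $\lt_x$ is a
bijection $N^+\to N$. It preserves $\omega$, and does not change when $x$ moves
in a small open cone $C$, on which all $x(X_j)>0$. For $z\in N$ let $\wh Rz$ be
the element of $N^+$ with leading monomial $z^{-1}$. This defines a Poisson
automorphism $\wh R$ of the function field, extending $R$, with
\begin{equation}\label{eq: opposite}
v_x\circ\wh R=v_{-x}\qquad(x\in C).
\end{equation}
The seeds $\bs$ and $R\bs$ have the same matrix $b$, and
$\omega(RX_i,RX_j)=\omega(X_i,X_j)$, so the constant of $R\bs$ is $1$. Thus
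$\wh R$ matches up the maps $o_j$ of the two seeds, and therefore permutes the
divisors and the monomial valuations. Define $\wh R'$ and $C'$ in the same way.

\emph{Step 3: a pairing.} Call a function regular if it has no pole along any
divisor. For nonzero regular $f,g$ put
\[
\lambda(f,g)=\min_{x\text{ generic}}\omega(\lt_xf,\lt_xg).
\]
Each number $\omega(\lt_xf,\lt_xg)$ is the image of $\{f,g\}/fg$ in the residue
field of $v_x$. So $\lambda$ is the same for all our seeds, and is invariant
under $\wh R$ and $\wh R'$.

Let $a\in N$ be such that $x=\omega(a,\cdot)$ lies in $C$. Then $a$ is regular,
since $o_j(a)=x(X_j)>0$. Any regular $g$ is a Laurent polynomial on $T$, and
its possible leading monomials are the vertices of its Newton polytope. Hence
$\lambda(a,g)=v_x(g)$ and $\lambda(g,a)=v_{-x}(g)$. By \eqref{eq: opposite} we
obtain a form of Serre duality:
\begin{equation}\label{eq: serre}
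\lambda(g,a)=\lambda(a,\wh Rg)\qquad\text{for all regular $g\neq0$.}
\end{equation}
By invariance this also holds with $\wh Ra$ in place of $a$. Similarly
$\lambda(g,a')=\lambda(a',\wh R'g)$ whenever $a'\in N'$ and
$\omega(a',\cdot)\in C'$. (Such an $a'$ is regular because $c>0$.)

\emph{Step 4: comparison.} Using each duality once gives
\[
\lambda(a,\wh Ra')=\lambda(a',a)=\lambda(\wh R'^{-1}a,a')=\lambda(a,\wh R'a').
\]
Put $\psi=\wh R^{-1}\wh R'$. This equation says that
$v_{-x}(a')=v_{-x}(\psi a')$. The same equation for $\wh Ra$ says that
$v_x(a')=v_x(\psi a')$. The elements $a'$ generate $N'$, and a monomial
valuation is determined by its values on $N'$. Thus
$v_{\pm x}\circ\psi=v_{\pm x}$, for a dense set of rays in $C$, and hence for
all $x\in C$.

Now take $x\in C$ generic. Then $\psi a$ is a Laurent polynomial, and both the
minimum and the maximum of $x$ on its monomials equal $x(a)$. So $\psi a$ is a
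multiple of $a$. The elements $a$ generate $N$, so $\psi$ is a translation of
$T$. It permutes the $E_j$, and fixes each of them as the $o_j$ are distinct.
Since $X_j=-1$ on $E_j$ it follows that $\psi X_j=X_j$, that is $R'=R$.
\end{proof}

\subsection{Recovering the family from one fibre}

\begin{prop}\label{prop: vertical}
Suppose two reduced seeds have equivalent generic fibres over
$k=k_0(U)=k_0(U')$. Then they have the same divisors.
\end{prop}
\begin{proof}
The divisors of $\bs$ which do not appear in the generic fibre are the
\emph{vertical} ones $\{p=0\}\subset T$, with $p\in k_0[U]$ irreducible. Use
the bracket of Lem.~\ref{lem: compare}\,c). It is $c$ times the corresponding
bracket of $\bs'$, and $c\neq0$. Put $\xi_i=X_i\,\partial/\partial X_i$. By
\eqref{eq: logder}, $\xi_i$ is regular at every divisor except $E_i$, and
$\xi_i-\{\log(1+X_i),\cdot\}$ is regular at $E_i$. Note that $1+X_i$ is a local
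equation of $E_i$. The same holds for $c\,\xi'_j$ and $E'_j$.

Let $f$ be an equation of $E'_j$ in $T$ (or $f=1$, if $E'_j$ is one of the
$E_i$), so that the divisor of $f$ in $\bs$ is $E'_j+\sum m_iE_i$. Then
\begin{equation}\label{eq: xi}
c\,\xi'_j=\{\log f,\cdot\}-\sum m_i\xi_i .
\end{equation}
Indeed on the generic fibre the difference of the two sides is logarithmic and
regular, so it kills every $X_i$ by Lem.~\ref{lem: compare}\,b).

By \eqref{eq: xi} each $u\in U$ is an eigenfunction of all the $\xi'_j$, and so
is a multiple of a monomial of $T'$. By symmetry $k_0[U]=k_0[U']$. Let $v$ be
the vertical divisor $\{p=0\}$ of $\bs$. By \eqref{eq: xi} each $\xi'_j$ is
regular at $v$. Some $\xi'_jp$ is not divisible by $p$. Since $\xi'_j\log z$ is
constant for $z\in N'$, this forces $v(z)=0$. Thus $v$ has a centre in $T'$.
The linear combinations of the $\xi'_j$ which kill $U'$ also kill $p$, so they
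preserve the maximal ideal of $v$. The centre is therefore a union of fibres of
$T'$ over $\operatorname{Spec}k_0[U']$, and so it is the divisor $\{p=0\}$ of
$\bs'$.
\end{proof}

Any seed has an underlying reduced seed, whose lattice $N_0$ is spanned by the
$X_i$.

\begin{thm}\label{thm: fibres}
Suppose two seeds over $\Qb$ have equivalent generic fibres over $\C$, with
function field $K$. Then $\Qb(X)=\Qb(X')$ inside $K$, and the underlying
reduced seeds have the same divisors. In particular any half-turns of them
satisfy $R'=R^{\pm1}$.
\end{thm}
\begin{proof}
Let $\Gamma$ be the group of automorphisms of $K$ which preserve $\C$, fix
$\Qb(X)$, and multiply each $z\in N$ by a complex number. It contains
$\Aut(\C/\Qb(U))$, acting trivially on $N$. It also contains an extension of
each rescaling of $N$ by a character $N/N_0\to\Qb^*$. So its fixed field is
$\Qb(X)$.

Each $\sigma\in\Gamma$ permutes the divisors of the fibre, and fixes every
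$E_i$ and every monomial valuation. Choose $f\in K$ with divisor
$E'_j+\sum m_iE_i$. Then $\sigma f/f$ has divisor $\sigma E'_j-E'_j$, so it is
a Laurent polynomial on $T'$. All its monomial valuations vanish, so it is
constant, and $\sigma E'_j=E'_j$. Thus $\sigma$ preserves $T'$, and
$\sigma X'_j/X'_j$ is constant for the same reason. Restricting to $E'_j$ shows
that the constant is $1$. Hence $X'_j\in\Qb(X)$, and by symmetry
$\Qb(X)=\Qb(X')$.

The intersection of this field with $\C$ is
$k=\Qb(U\cap N_0)=\Qb(U'\cap N'_0)$. The divisors of the generic fibres over
$k$ of both reduced seeds are the nontrivial restrictions of the given divisors
of $K$. Now apply Prop.~\ref{prop: vertical} and Thm.~\ref{thm: unique}.
\end{proof}

\section{Wild character varieties as cluster varieties}\label{sn: cluster}

\subsection{Chains of flags}
A \emph{chain} of type $\beta=s_{i_1}\cdots s_{i_\ell}$ is a sequence
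$F_0,\dots,F_\ell$ of full flags, such that $F_{j-1}$ and $F_j$ differ exactly
in their subspaces of dimension $i_j$. Two words for the same positive braid
give canonically isomorphic spaces of chains \cite{Del}. A chain whose type is
a reduced word is determined by its ends. In particular a chain of type
$\Delta$, the half twist, is just a transverse pair of flags.

Equip a Stokes local system with an invariant full flag for each formal
monodromy. This refines the Stokes filtrations to full flags, and going around
$a$ gives a chain from a flag to its image under the monodromy. The type of the
chain is the \emph{Stokes braid} $\beta_a$. It records the changes in the order
of the exponential factors, with a factor of multiplicity $k$ drawn as a cable
of $k$ parallel strands. Conversely the chain determines the filtrations and
the invariant flags (\cite{STWZ} \S3, \cite{GK}). The length of $\beta_a$ is
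$\ell_a$. If $a$ is wild then every generator $s_i$ occurs in $\beta_a$, since
any two distinct exponential factors change order somewhere.

Let $\fX$ be the stack of $\PGL_n$-local systems on $\Sigma^\circ$ with chains
of types $\beta_a$. Let $\fY$ be the corresponding stack for $\GL_n$, with the
scalar automorphisms removed. Both are defined over $\Z$, and $\fY$ is a torsor
over $\fX$ under the torus $J$ of rank one local systems on $\Sigma^\circ$. A
very general Betti space is a component of a fibre of the map from $\fY$ to the
ordered eigenvalues.

\subsection{Cluster charts}
Replace each wild point by a boundary circle with one vertex, in a non-Stokes
direction, and view each tame point as a puncture. Choose an ideal
triangulation with no self-folded triangle (\cite{FST} Lem.~2.13). Each wild
point $a$ lies on one \emph{boundary triangle}, whose sides are two arcs and a
boundary segment labelled $\beta_a$. There are also $2\kappa>0$ \emph{ordinary
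triangles}, bounded by three arcs. Label the arcs by $\Delta$.

We also consider polygons glued from finitely many such triangles along arcs,
and their spaces of closed chains of flags modulo $\PGL_n$. Repeat such a chain
periodically. The infinite word starting at a flag $F_j$ can be rewritten so
that it starts with $\Delta$. Let $F_j^+$ be the flag at the end of this
$\Delta$. We will use the following known results.

\smallskip
(C1) (\cite{FG}, \cite{SW} \S3, \cite{GK}.) The triangulation defines an open
torus $T$ in the moduli stack, of the surface or of the polygon, by
amalgamating charts of the triangles. There are $n-1$ coordinates on each
internal arc, $\binom{n-1}2$ inside each ordinary triangle, and $\ell_a-n+1$
inside each boundary triangle. Each is a rational function of the flags in the
one or two triangles containing it. The quiver is the sum of the quivers of the
triangles. For an ordinary triangle this is the triangular lattice quiver. In a
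boundary triangle the $i$-th vertices of the two arcs are joined by a path of
simple arrows, one for each occurrence of $s_i$, and these paths contain all
the vertices.

\smallskip
(C2) (\cite{SW} Thm.~1.1 and \S4; see also \cite{CGGLSS}.) If two consecutive
sides of a polygon are labelled $\Delta$ then its moduli stack is a double
Bott--Samelson cell. Every torus obtained from $T$ by mutations is open in it,
and
\[
(F_j)\ \longmapsto\ \bigl((F_j^+)^\perp\bigr)
\]
is its cluster DT transformation.

\smallskip
In (C2), flips of diagonals relate $T$ to the chart of \cite{SW} given by the
fan from the vertex between the two sides. The shift $F_j\mapsto F_j^+$ is
their sequence of reflection maps, and the annihilator $\perp$ is their
transposition. The opposite convention for DT amounts to inverting all the
coordinates. We fix the coordinates so that this map sends $X_v$ to $X_v^{-1}$
times a ratio of polynomials with constant term $1$.

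\begin{prop}\label{prop: seed}
The chart $T$ and its quiver define a reduced seed for $\fX$. The stack $\fM$
is irreducible.
\end{prop}
\begin{proof}
\emph{The quiver.} It is enough to show that the simple arrows form a connected
graph. An arrow of a triangle can only change multiplicity in the sum if its
ends lie on arcs which also belong to one other triangle. If $n\ge3$, the
vertices of an ordinary triangle are connected by arrows with an interior end.
If $n=2$, at most one of its three arrows changes, as otherwise two triangles
would make up a closed surface. An arrow on one of the paths of a boundary
triangle can only change if both its arcs lie on one other triangle. That
triangle is ordinary, since the surface is not an annulus, so the ends of the
arrow are already connected. Following these paths, every vertex is connected
to an ordinary triangle, and the ordinary triangles are connected to each
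other.

\emph{The divisors.} Each vertex $v$ is interior to a triangle, or to a
quadrilateral made of two triangles. Attach an ordinary triangle to each arc
bounding this region and apply (C2). This shows that the mutation at $v$ gives
an open chart of the region, together with its gluing parameters. Amalgamating
with the other triangles shows that $T_v$ is open in $\fX$. So
$\fX\setminus T$ contains $d$ distinct prime divisors $E_v$, where
$d=\dim T=\kappa(n^2-1)+\sum\ell_a$.

To see that there are no others we count points. Let
$G=\PGL_n(\mathbb F_q)$. The number of chains of type $\beta$ from some flag
$F$ to $gF$ is $\sum_\mu\chi_\mu(\beta)\rho_\mu(g)$. Here $\mu$ runs over the
partitions of $n$, and $\rho_\mu$ and $\chi_\mu$ are the corresponding
unipotent character of $G$ and character of the Hecke algebra. The Frobenius
formula then gives
\begin{equation}\label{eq: count}
|\fX(\mathbb F_q)|=\sum_\mu\left(\frac{|G|}{\rho_\mu(1)}\right)^{\kappa}
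\prod_{a\in\ba}\chi_\mu(\beta_a).
\end{equation}
The trivial character contributes $q^d+O(q^{d-2})$. For any other $\mu$, the
polynomial $\rho_\mu(1)$ has positive degree and $\chi_\mu(\beta_a)$ has degree
at most $\ell_a$. The last inequality is strict if $a$ is wild. Indeed, as
$q\to\infty$ the generators divided by $q$ tend to idempotents satisfying the
braid relations. Since every generator occurs in $\beta_a$, a high power of it
then acts like $\Delta^2$. This acts by zero, because $\Delta^2$ acts in
$\chi_\mu$ by a power of $q$ smaller than its length. So the limit of
$q^{-\ell_a}\beta_a$ is nilpotent and has trace zero.

Thus $|\fX(\mathbb F_q)|=q^d+O(q^{d-2})$, and $\fX\setminus T$ has
$dq^{d-1}+O(q^{d-2})$ points. By the Lang--Weil estimates it has dimension
$d-1$, with exactly $d$ components of that dimension. In particular $\fY$ has
only one component of top dimension. It surjects onto the smooth
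equidimensional stack $\fM$, which has the same dimension once the scalar
automorphisms are removed. So $\fM$ is irreducible.
\end{proof}

\begin{remark}
A full twist acts by a scalar in each $\chi_\mu$. So \eqref{eq: count} does not
change if one is moved from one pole to another, and these point counts do not
determine the skeleton.
\end{remark}

Lift this seed to $\fY$, over $\Qb$. The eigenvalues of the formal monodromies
are units on $\fY$, so they are multiples of monomials killed by every $o_v$.
Let $U$ be the saturation of the lattice they span. Then each very general
Betti space $\cM$ has the function field and the divisors of a generic fibre
over $\C$. The subgroup of $J$ fixing the eigenvalues has dimension $2g$ and
codimension $m-1$. Therefore
\begin{equation}\label{eq: trdeg}
\trdeg\bigl(\C(\cM)/\C(X)\bigr)=2g,\qquad
\trdeg\bigl(\Qb(X)\cap\C\bigr)=w-m .
\end{equation}

\subsection{The half-turn}
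Transport from $\theta=0$ to $\theta=\pi$ changes $\Theta$ to $-\Theta$, and
passing to the dual local system changes it back. Duality commutes with
transport, so the composite is a square root of $\delta$. To lift it to $\fX$
we have to choose new invariant flags.

Fix a generic $x$ with every $x(X_v)>0$. The ratio of two eigenvalues of one
formal monodromy is a nonconstant monomial on $T$, so it has nonzero valuation.
Thus, at the generic point, the powers of each formal monodromy have an
attracting flag for the topology of $v_x$. It is given by a fixed reordering of
the eigenlines. Let $R$ be the lift of the square root defined by these
orderings (with the monodromies taken in the sense that arises in the proof
below). It is an automorphism of the open part of $\fX$ where each formal
monodromy has distinct eigenvalues. It is defined over $\Q$, since transport is
given by braid moves. For sufficiently divisible $\nu$,
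\begin{equation}\label{eq: Rtau}
R^{2\nu}=\tau .
\end{equation}

\begin{prop}\label{prop: halfturn}
$R$ is a half-turn of the seed of Prop.~\ref{prop: seed}.
\end{prop}
\begin{proof}
$R$ preserves the field $\Qb(U\cap N_0)$ and the divisors of the generic fibre
over it. So it permutes all the divisors, by Prop.~\ref{prop: vertical}. It
remains to show that $v_x(RX_v)=-x(X_v)$. We do this by approximating the
universal cover by polygons.

On the universal cover, the generic point of $\fX$ gives a chain of flags along
each boundary line and a flag at each cusp. We treat a cusp as a boundary line
with the empty word. Fix a lift of $v$. The coordinate $X_v$ involves finitely
many flags, lying on at most four lines. For each of these lines $L$, choose an
arc $\alpha$ ending on $L$, and let $\gamma$ be the deck transformation moving
forwards along $L$. For large $j$ let $P_j$ be the smallest polygon which
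contains the triangles of $v$ and has all the arcs $\gamma^j\alpha$ as sides.
It exists because two distinct lines meet only finitely many common triangles.

Attach a new ordinary triangle to $P_j$ along each $\gamma^j\alpha$. At its new
vertex put the flag $\gamma^jH$, where $H$ is a generic flag over $\Qb(X)$,
chosen independently for each line. The coordinates of the resulting
configuration are copies of the $X_u$ together with some new indeterminates,
which do not depend on $j$. Extend $v_x$ by giving the latter positive weights.
By (C2),
\begin{equation}\label{eq: approx}
v_x\Bigl(X_v\bigl((F^+)^\perp\bigr)\Bigr)=-x(X_v),
\end{equation}
where the shift $F^+$ is computed in the enlarged polygon.

We compute this shift for the flag $F$ in a non-Stokes direction $\phi$ on $L$.
The word starting at $F$ begins with $u\Delta$, where $u$ is a long stretch of
the Stokes braid and $\Delta$ leads to $\gamma^jH$. In the
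$(\phi,\theta)$-plane, replace the horizontal path of $u$ by the path which
goes up to $(\phi,\pi)$ and then descends along a straight line to the same end
point. For large $j$ both paths cross all the lines \eqref{eq: lines}
positively. They are related by moves across intersection points of these
lines. The filtrations are split near such a point, so each move is a change of
reduced word. Thus $u=\Delta'u'$, where $\Delta'$ is the half twist of the
cables, and the filtration reached after $\Delta'$ is that at $(\phi,\pi)$.

Next write $\Delta=\Delta_0\Delta''$, where $\Delta_0$ is the product of the
half twists inside the cables. The flag reached after this $\Delta_0$ refines
the Stokes filtration by the flags that $\gamma^jH$ induces on its graded
pieces. Slide $\Delta_0$ back along the cables of $u'$, so that it completes
$\Delta'$ to a half twist. We conclude that $F^+$ is the Stokes filtration at
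$(\phi,\pi)$, refined by the parallel transport of the flags induced by
$\gamma^jH$.

Take $j$ divisible by all the ramification orders. Then these graded flags are
the images of fixed generic flags under growing powers of the formal
monodromies, so they converge to the attracting flags. The other flags of the
chain lie inside the reduced words attached to single Stokes directions, and
depend continuously on the flags at their ends. Hence the flags $(F^+)^\perp$
occurring in \eqref{eq: approx} converge to those of the image of our point
under $R$. That is again a generic point of $\fX$, so $X_v$ is continuous
there, and \eqref{eq: approx} passes to the limit.
\end{proof}

Combining this with Thm.~\ref{thm: fibres} and \eqref{eq: Rtau} answers Qn.2.

\begin{cor}\label{cor: intrinsic}
Any isomorphism between very general Betti spaces of hyperbolic wild Riemann
surfaces identifies $\Qb(X)$ with $\Qb(X')$. For sufficiently divisible $\nu$
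it identifies $\tau'$ with $\tau^{\pm1}$ on the field $\C(X)$.\hfill$\square$
\end{cor}

\section{Reconstruction of the topological skeleton}\label{sn: recon}

Fix a very general Betti space $\cM$, and put $K_0=\C(X)\subset\C(\cM)$. By
Cor.~\ref{cor: intrinsic}, to prove Thm.~\ref{thm: main} it is enough to
reconstruct the skeleton from the symplectic variety $\cM$, the subfield
$\Qb(X)$, the integer $\nu$, and the pair of automorphisms $\tau^{\pm1}$ of
$K_0$.

Let $y_{e,1},\dots,y_{e,k_e}$ be the eigenvalues of the monodromy on
$\gamma_e$. Let $B$ be the space of all tuples $(y_{e,i})$, for all nodes $e$,
which satisfy the determinant relations of the pieces. It is a translate of a
torus. By \S\ref{ssn: levels} and the irreducibility of $\fM$, a general point
of $\fM$ has irreducible pieces and lies over a general point of $B$. On $\cM$
the eigenvalues at the leaves are fixed, and hence so are all the products
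$\prod_iy_{e,i}$.

\subsection{The lattice of multipliers}
Let $F$ be an algebraic closure of the field of invariants $K_0^\tau$. Let
$\tau$ act $F$-linearly on $K_0\otimes_{K_0^\tau}F$.

\begin{defn}
A ``multiplier'' is an element $u\in F^*$ such that $\tau f=uf$ for some
nonzero $f\in K_0\otimes_{K_0^\tau}F$. Its ``norm'' is $\{\log u,\log f\}$,
where the Poisson bracket of $\cM$ is extended to algebraic functions.
\end{defn}

\begin{lem}\label{lem: mult}
The multipliers are the functions
\[
u_\chi=\prod_{e\text{ inner}}\chi_e(y_e)^{\nu t_e},\qquad
\chi=(\chi_e)\in\bigoplus_{e\text{ inner}}A_{k_e-1},
\]
where $A_{k-1}\subset\Z^k$ is the root lattice. The norm of $u_\chi$ is well
defined, and equals $\sum\nu t_e|\chi_e|^2$ up to an overall sign.
\end{lem}
\begin{proof}
The field $K_0$ consists of the functions on $\cM$ which are invariant under
the stabiliser of $\cM$ in $J$. Let $L$ be the finite extension of $K_0$
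generated by the ratios $y_{e,i}/y_{e,j}$. The torus
$\bT=\prod_{e\text{ inner}}(\C^*)^{k_e}/\C^*$ acts on $L$, by rescaling the
gluing isomorphisms on the eigenlines. This action is generically free. Indeed
general pieces have only scalar automorphisms, and a general local system on
$\Sigma^\circ$ is not isomorphic to any nontrivial rank one twist of itself.
Torus torsors are generically trivial, so $L=L^{\bT}(f_\chi)$, where the
$f_\chi$ are the monomials in some independent variables and $f_\chi$ has
weight $\chi$.

By Prop.~\ref{prop: twist}, $\tau$ fixes $L^{\bT}$ and multiplies $f_\chi$ by
$u_\chi$. The $u_\chi$ are distinct, so $\tau$ is a translation generating a
Zariski dense subgroup of $\bT$. Hence $L^\tau=L^{\bT}$. This field is
algebraically closed in $L$, so $K_0\otimes_{K_0^\tau}F=F(f_\chi)$, and the
eigenfunctions of $\tau$ are the $F$-multiples of the $f_\chi$. The formula for
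the norm follows from (S3).
\end{proof}

Let $\Lambda$ be the lattice of multipliers, with the norm made positive. A
positive definite lattice is uniquely an orthogonal sum of indecomposable
sublattices \cite{Kne}. So from $\Lambda$ we recover \emph{the set of inner
nodes, their ranks $k_e$ and their rates $t_e$}. We also recover the
\emph{root vectors}, as the shortest vectors in each summand, and the group
$W=\prod\mathrm{Sym}_{k_e}$ generated by the reflections in them. Put
$\IT=\Hom(\Lambda,\C^*)$. The multipliers define a dominant regular map
\[
\pi\colon\cM\longrightarrow\IT/W .
\]

\begin{proof}[Proof of Cor.~\ref{cor: aut}]
By Cor.~\ref{cor: intrinsic} a symplectic automorphism of $\cM$, extended to
algebraic functions, acts on $\Lambda$ by an isometry. The isometry group is
finite, so a subgroup of finite index fixes $\pi$.
\end{proof}

\begin{eg}
Take $g=1$ and one pole. The classes $\cir{x^{5/4}}$ and
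$\cir{x^{3/2}+x^{3/4}}$ both have rank $4$, and both give smooth symplectic
varieties of dimension $32$. The first has one inner node, with
$(k,t)=(4,4/5)$. The second has two, with $(k,t)=(4,2/3)$ and $(2,1/3)$. So the
varieties are not isomorphic as symplectic varieties.
\end{eg}

\subsection{Walls}
To fit the nodes together, and to find the leaves, we use the critical values
of $\pi$.

\begin{defn}
A ``wall'' is an irreducible hypersurface in $\IT$, on which no root vector is
constant, and whose general point maps to a critical value of $\pi$. Its
``depth'' is the codimension in $\cM$ of the set of critical points lying over
its general points.
\end{defn}

Over a general point of a wall all the monodromies have distinct eigenvalues.
There, once the eigenvalues are ordered, $\fM$ is a torus torsor over the fibre
product of the stacks of pieces, taken over the eigenvalues that they share.
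The space $B$ submerses onto the eigenvalue space of each piece. So $\fM\to B$
is a submersion if and only if the eigenvalue map of every piece is. By (S1)
this means that \emph{a point is critical for $\pi$ if and only if one of its
pieces is a direct sum}.

A summand of a piece selects a subset $S_e$ of the eigenvalues on each boundary
circle $\gamma_e$ of the piece, and these satisfy the determinant relation of
the summand. Thus each wall is the image in $\IT$ of the hypersurface defined
by such a \emph{relation}. (Complementary subsets give the same relation.) The
\emph{support} of the relation is the set of inner nodes with
$0<|S_e|<k_e$, and its \emph{size} at $e$ is $\min(|S_e|,k_e-|S_e|)$. Both can
be read from the wall. Indeed, take a nonzero element of $\Lambda$ which is
constant on it. Its component at $e$ is nonzero exactly when $e$ is in the
support, and has a $W$-orbit with $\binom{k_e}{|S_e|}$ elements.

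\begin{lem}\label{lem: exist}
The following relations define walls:

a) for a child $c$ of $e$ with $k_c\ge2$, the relations of the piece at $e$
with $|S_c|=1$, $|S_e|=r_c$, and the other subsets empty,

b) all the relations of the outer piece, if $m\ge2$ and $n\ge3$.
\end{lem}
\begin{proof}
In a), one summand has a single Stokes circle of multiplicity one. The other
still contains every child of $e$, and so has a level. In b), both summands are
local systems on a surface with $\kappa>0$. In either case (S1) and (S2) show
that the summands exist with general eigenvalues. So the piece exists, as a
direct sum, over a general point of the hypersurface $Z\subset B$ defined by
the relation.

The relation involves proper subsets at two circles, which do not both bound
any other piece, and one of which is inner. So $Z$ dominates the eigenvalue
space of every other piece, and also that of the leaves. Gluing thus gives
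critical points over a general point of $Z$, with the prescribed eigenvalues at
the leaves. The components of this fibre of $\fY$ are conjugate under the
automorphisms of $\C$ which fix $\Qb$ and those eigenvalues, so there are such
points on $\cM$. Finally the support contains a node of rank at least $3$, so
no root vector is constant on the image.
\end{proof}

\begin{lem}\label{lem: single}
Let $e$ be an inner node with $k_e\ge3$. A wall with support $\{e\}$ comes from
a unique relation, and its depth is $2\varepsilon(\Theta',\Theta'')$, where
$\Theta',\Theta''$ are the classes of the summands. The relation belongs either
to the piece at $e$ or, if $e$ is the only wild point, to the outer piece. The
wall is a torsion translate of a subtorus exactly when it belongs to the outer
piece and $m=1$.
\end{lem}
\begin{proof}
A relation of the piece at the parent of $e$ has that parent in its support. A
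relation of the outer piece has every wild point in its support. This leaves
the two stated cases. In both, the relation sets $\prod_{i\in S_e}y_{e,i}$
equal to a constant. Up to sign, in the first case the constant is the product
of a proper nonempty subset of the eigenvalues at the leaves descending from
$e$. In the second it is the inverse of the product of proper nonempty subsets
of the eigenvalues at the $m-1$ tame points.

The only multiplicative relation between the eigenvalues at the leaves involves
all of them with the same exponent. So distinct relations give distinct
hypersurfaces, even modulo torsion, and the last statement follows too. In
particular no other relation holds at a general point of the wall. The summands
and the other pieces are therefore irreducible there, and $\fM$ is smooth over
the stack of the piece that splits. The depth is now given by (S2).
\end{proof}

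\subsection{Proof of Theorem~\ref{thm: main}}
The genus is given by \eqref{eq: trdeg}. We know the inner nodes with their
ranks and rates. By \eqref{eq: ranks} the largest of these ranks is $n$, and
the inner nodes of rank $n$ are the wild points.

\emph{Step 1: the inner part of the forest.} Let $c$ be an inner node with
parent $e$. A wall whose support contains $c$ comes from the piece at $e$ or
from the piece at $c$. By Lem.~\ref{lem: exist}\,a) some wall has support
$\{e,c\}$. So $e$ is the unique node of largest rank among those sharing the
support of a wall with $c$.

A wall whose support contains both $e$ and $c$ comes from the piece at $e$.
Both summands contain an eigenvalue at $c$, so both have rank at least $r_c$.
By Lem.~\ref{lem: exist}\,a) it follows that $r_c$ is the minimum of the sizes
at $e$ of these walls. Now \eqref{eq: rates} determines all the levels $h_e$,
starting from the roots.

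\emph{Step 2: the number $m$, if there is only one wild point.} Let $w_0$ be
the number of eigenvalues of the formal monodromies at the wild point. By
\eqref{eq: trdeg} we know the number
\[
w-m=(m-1)(n-1)+(w_0-1).
\]
If all the $h_e$ are integers then $w_0=n$. Otherwise $0\le w_0-1<n-1$. In both
cases $m$ is determined.

\emph{Step 3: the leaves of rank at least two.} Let $e$ be an inner node, and
let $r$ be the denominator of $h_e$. We may assume that $k_e\ge3$, as otherwise
all its children have rank one. Count the $W$-orbits of walls with support
$\{e\}$, by size and depth. We can remove the contribution of the outer piece,
using Step 2 and Lem.~\ref{lem: single}. If $m=1$ it consists of the torsion
translates. If $m\ge2$ it depends only on $g,m,n$, by
Lem.~\ref{lem: exist}\,b).

Consider one of the remaining walls, of size $\rho\in\{1,r\}$, and its summand
of rank $\rho$. If $\rho>1$, this summand cannot lie in a child $c$ with
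$r_c=1$. For it would then have no level, so $\rho$ of the eigenvalues at $e$
would equal eigenvalues at $c$, and this has codimension $\rho$. Therefore the
summand consists of one eigenvalue of a child $c$ with $r_c=\rho$. This child
is a leaf, since it is not in the support. By Lem.~\ref{lem: single} the depth
of the wall is
\[
2h_e\,\rho\,(k_e-\rho-k_c+1),
\]
which determines $k_c$.

Conversely, by Lem.~\ref{lem: exist}\,a), each eigenvalue of a leaf $c$ with
$k_c\ge2$ gives one such orbit of walls, of size $r_c$. Distinct eigenvalues
give distinct orbits, except that if $k_e=2r_c$ the two eigenvalues of the only
child give the same one. So, for each $k\ge2$, dividing the number of orbits of
the corresponding size and depth by $k$, and rounding up, gives the number of
leaves attached to $e$ with $(r_c,k_c)=(\rho,k)$.

\emph{Step 4: the remaining leaves.} By \eqref{eq: ranks} we now know the sum
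of the degrees $r_c$ of the children of $e$ of rank one. If $r=1$ this is their
number. If $r>1$ they all have $r_c=r$, except for at most one with $r_c=1$, so
again they are determined. By Lem.~\ref{lem: forest} we have found the fission
trees of all the wild points. Finally each tame point contributes $n^2-n>0$ to
\eqref{eq: dim}, so their number is determined by $\dim\cM$.
\hfill$\square$

\section{Outlook}

The following questions are not settled here.

1) The sphere with one or two poles. Here the skeleton can only be determined
up to the Fourier--Laplace transform and the other basic operations. The
results of \S\ref{sn: half} apply whenever there is a seed with a half-turn,
but the general outer piece is no longer irreducible, so \S\ref{sn: recon}
would have to be modified.

2) Special formal monodromy. We assumed the eigenvalues to be very general, and
in particular distinct. For other conjugacy classes, middle convolution
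produces further isomorphisms in genus zero. It would be interesting to know
whether there are any in positive genus.

3) Automorphisms. Cor.~\ref{cor: aut} suggests that the symplectic
automorphisms of a Betti space should be assembled from those of its pieces. It
remains to find these, and to compare them with the wild mapping class group.

4) Other structure groups. Section~\ref{sn: half} makes no reference to type
$A$, and \cite{SW,GK} treat general groups. One can ask whether the lattice of
multipliers and its walls still determine the admissible deformation class.

\end{document}
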